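\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\title{Homogenization and relaxation of fractional energies in the local limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\e{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Rd{\mathbb{R}^d}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Om{\Omega}
\newcommand\sg{\sigma_{d-1}}
\newcommand\fh{f_{\rm hom}}
\newcommand\qc{^{\rm qc}}
\newcommand\ov{\overline}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of non-local energies modelled on $(s,p)$-Gagliardo seminorms, with an integrand oscillating at scale $\e$, when $\e\to0$ and $s\to1$ at arbitrary rates. The unknown is vector valued, and the integrand may be non-convex and only measurable in both space variables. If $\e^{p(1-s)}\to\lambda$, the limit density is the quasiconvex envelope of $\lambda g+(1-\lambda)\ov f$, where $g$ is the homogenized density of the short interactions and $\ov f$ is the average of the long ones. Hence the convex-combination law recently found for $p$-th powers holds for all convex integrands, including the case $p=1$, and is false for general non-convex ones. When the integrand has a trace on the diagonal, $g$ is the classical homogenized density, and the result extends to stationary ergodic media.
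\end{abstract}

\maketitle

\section{Introduction}
A theorem of Bourgain, Brezis and Mironescu \cite{bbm}, in the variational form due to Ponce \cite{Ponce}, states that on a bounded Lipschitz open set $\Om\subset\Rd$ the functionals
\[
(1-s)\iint_{\Om\times\Om}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dxdy
\]
$\Gamma$-converge as $s\to1$ to $\frac{\sg}{2d}\int_\Om|\nabla u|^2dx$, where $\sg=\mathcal H^{d-1}(S^{d-1})$. Braides, Brusca and Donati \cite{BBD} inserted in the double integral a coefficient $a(x/\e)$, with $a$ continuous, positive and periodic. They proved that, if $1-s\ll\e^2$, the limit is
\[
\frac{\sg}{2d}\int_\Om\langle A_{\rm hom}\nabla u,\nabla u\rangle\,dx,
\]
where $A_{\rm hom}$ is the homogenized matrix of the local energies $\int_\Om a(x/\e)|\nabla u|^2dx$.

The remaining regimes were described by Braides, Mannella and Schiavoni Piazza \cite{BMS} (see also \cite{BMPS}). For a coefficient $a(x/\e,y/\e)$, continuous and periodic in both variables, they showed that $A_{\rm hom}$ has to be replaced by
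\be\label{law}
\lambda A_{\rm hom}+(1-\lambda)\,\ov a\,{\rm Id},\qquad \lambda=\lim\e^{2(1-s)},
\ee
where $A_{\rm hom}$ is computed from $a(x,x)$ and $\ov a$ is the mean of $a$. They also stated the expectation that such a convex combination describes general periodic energies. Fern\'andez Bonder and Salort \cite{FBS} obtained it by convex duality for $p$-th powers, $1<p<\infty$, with anisotropic coefficients $k(x/\e,y-x)$ that are measurable in the first variable and approach a profile at a uniform rate as $y-x\to0$. They asked whether an integrated convergence to the profile is enough.

In this paper we treat the general energies
\be\label{functional}
F_{\e,s}(u)=(1-s)\iint_{\Om\times\Om}f\Bigl(\frac x\e,\frac{y-x}\e,\frac{u(y)-u(x)}{|y-x|}\Bigr)\frac{dxdy}{|y-x|^{d-p(1-s)}},
\ee
where $u:\Om\to\R^m$, and $f$ has $p$-growth and is locally Lipschitz in the last variable. We assume no convexity when $p>1$, and no regularity in the first two variables. The choice $f(x,\xi,w)=a(x,x+\xi)|w|^p$ gives the weighted Gagliardo seminorms. We prove that, if $\e^{p(1-s)}\to\lambda$, the limit is
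\be\label{formula}
\frac{\sg}{p}\int_\Om\bigl(\lambda g+(1-\lambda)\ov f\,\bigr)\qc(\nabla u)\,dx .
\ee
Here ``qc'' denotes the quasiconvex envelope, $\ov f$ is an average of $f$, and $g$ is the limit as $s\to1$ of densities given by cell problems that do not involve $\e$. In general $g$ exists only along subsequences. If $f$ has a trace on the diagonal in an integral sense, then $g$ is the homogenized density of that trace, and \eqref{formula} holds for random media as well.

For convex $f$ the envelope in \eqref{formula} is superfluous. This confirms the expectation in \cite{BMS} for all convex integrands, and we also obtain the case $p=1$, with a limit defined on $BV$. For non-convex $f$ the expectation fails, already for $d=m=1$ (Remark \ref{re:nonconvex}). Our method also answers the question in \cite{FBS} in the affirmative (Remark \ref{re:FBS}).

Formula \eqref{formula} can be guessed by testing with $v(x)+\e\varphi(x/\e)$. As observed in \cite{BMS}, the interactions shorter than $\e$ carry a fraction $\lambda$ of the kernel and see the corrector $\varphi$, while the longer ones do not see it and average the integrand. This gives the density $\lambda g+(1-\lambda)\ov f$, evaluated at $\nabla v$. We may then let $v$ oscillate, at a scale so large that almost all interactions are shorter. Both groups of interactions feel the same oscillations, so that it is the sum of the two densities that is relaxed.

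The difficulty is the lower bound, since a non-convex energy might profit from oscillations at all the scales between $\e$ and $1$, and neither Jensen's inequality nor duality is available. We show that a function with bounded energy is almost affine at all dyadic scales except a bounded number of them (Lemma \ref{lemma:scales}). This is a form of quantitative differentiation, in the spirit of Dorronsoro \cite{Dor}; the use of uniform convexity for such statements goes back to \cite{BJLPS} (see also \cite{LN}). Since each dyadic scale has weight $O(1-s)$, the exceptional scales can be discarded. Among the others we choose the one with least energy, and at that scale we estimate short and long interactions in terms of one and the same gradient. The lemma also allows us to exchange the limit $s\to1$ with the limit of large cells, which is what removes the regularity assumptions.

The argument is specific to kernels that spread their mass over many scales. For kernels of convolution type the limit is in general given by a non-local cell problem \cite{AABPT,Brusca}. For non-convex energies without oscillating coefficients, the quasiconvex envelope of the spherical average was obtained in \cite{BMP} under a non-local convexity condition, and two-sided bounds are given in \cite{MS}. We do not treat non-convex integrands with linear growth, for which Lemma \ref{lemma:scales} is not available.

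\section{Statement of the results and preliminaries}
Let $d,m\ge1$ and $p\in[1,+\infty)$, and let $\Om\subset\Rd$ be a bounded open set with Lipschitz boundary. Let $f:\Rd\times\Rd\times\R^m\to[0,+\infty)$ be a Borel function such that, for some $\alpha,\beta>0$,
\begin{gather}
\alpha|w|^p-\beta\le f(x,\xi,w)\le\beta(1+|w|^p),\label{growth}\\
|f(x,\xi,w)-f(x,\xi,w')|\le\beta(1+|w|+|w'|)^{p-1}|w-w'|.\label{lip}
\end{gather}
We define $F_{\e,s}:L^p(\Om;\R^m)\to[0,+\infty]$ by \eqref{functional}. We set $\theta=p(1-s)$, always assume $\theta\le1/2$, and consider sequences such that
\be\label{regime}
\e_j\to0,\qquad s_j\to1,\qquad \lambda_j:=\e_j^{\theta_j}\to\lambda\in[0,1].
\ee
We denote by $Q_T(z)$ the open cube with centre $z$ and side $T$, and write $Q_T=Q_T(0)$, $R_\rho=B_\rho\setminus B_{\rho/2}$, $\hat h=h/|h|$, and $\ell_A(x)=Ax$ for $A\in\R^{m\times d}$. The norm of $L^p(\Rd)$ is $\|\cdot\|_p$. Constants $C$ are independent of $\e$, $s$, $T$, and depend on $f$ only through $\alpha$ and $\beta$. We set
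\[
D_hu(x)=\frac{u(x+h)-u(x)}{|h|},\qquad d\mu_s=\frac{\theta}{\sg}\frac{dh}{|h|^{d-\theta}},\qquad d\pi_\rho=\frac{\chi_{R_\rho}}{\sg\log2}\frac{dh}{|h|^d}.
\]
Then $\pi_\rho$ is a probability measure, and
\be\label{mass}
\mu_s(B_\rho)=\rho^\theta,\qquad\mu_s(R_\rho)\le\theta\rho^\theta,\qquad
2^{-\theta}\pi_\rho\le\frac{\chi_{R_\rho}\,\mu_s}{\mu_s(R_\rho)}\le2^\theta\pi_\rho .
\ee
Moreover, $\frac p{\sg}F_{\e,s}(u)$ is the integral of $f(x/\e,h/\e,D_hu(x))$ with respect to $d\mu_s(h)\,dx$ over $\{x\in\Om,\ x+h\in\Om\}$. The normalized energies of the interactions shorter than $\e$, and of those of length about $\rho$, are
\begin{align*}
G_{\e,s}(u,U)&=\e^{-\theta}\int_U\int_{B_\e}f\Bigl(\frac x\e,\frac h\e,D_hu(x)\Bigr)d\mu_s(h)\,dx,\\
E_{\e,\rho}(u,U)&=\int_U\int f\Bigl(\frac x\e,\frac h\e,D_hu(x)\Bigr)d\pi_\rho(h)\,dx .
\end{align*}
We write $G_s=G_{1,s}$, and note that $G_{\e,s}(u,U)=\e^dG_s(\e^{-1}u(\e\,\cdot),U/\e)$. For $T\ge3$ we define
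\begin{gather*}
g_{s,T}(z,A)=\frac1{T^d}\inf\bigl\{G_s(\ell_A+\varphi,Q_T(z)):\varphi\in L^p(\Rd;\R^m),\ \varphi=0\hbox{ outside }Q_{T-2}(z)\bigr\},\\
f_\rho(x,A)=\int f(x,\xi,A\hat\xi)\,d\pi_\rho(\xi),\qquad \ov f_T(z,A)=\fint_{Q_T(z)}f_T(x,A)\,dx .
\end{gather*}
We assume that $f$ has a mean value; that is, that for every $A$ there exists the limit
\be\label{mean}
\ov f(A)=\lim_{T\to+\infty}\ov f_T(0,A).
\ee
This is automatic for integrands that are periodic in both points (Remark \ref{re:model}).

\begin{theorem}\label{thm:main}
Let $f$ be $1$-periodic in $x$ and satisfy \eqref{growth}, \eqref{lip} and \eqref{mean}. If $p=1$, let $f$ be convex in $w$. Then the limit $g_s(A)=\lim_{T\to+\infty}g_{s,T}(0,A)$ exists. Assume \eqref{regime}, suppose that $g_{s_j}\to g$ pointwise, and set
\[
W=\lambda g+(1-\lambda)\ov f .
\]
Then $F_{\e_j,s_j}$ $\Gamma$-converges in $L^p(\Om;\R^m)$ to the functional $F$ given, if $p>1$, by
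\[
F(u)=\frac{\sg}p\int_\Om W\qc(\nabla u)\,dx,\qquad u\in W^{1,p}(\Om;\R^m),
\]
and, if $p=1$, by
\[
F(u)=\sg\int_\Om W(\nabla u)\,dx+\sg\int_\Om W^\infty\Bigl(\frac{dD^{\rm sing}u}{d|D^{\rm sing}u|}\Bigr)d|D^{\rm sing}u|,\qquad u\in BV(\Om;\R^m),
\]
where $W^\infty$ is the recession function of $W$. In both cases $F=+\infty$ elsewhere. If $f$ is convex in $w$, then $W$ is convex and
\be\label{onecell}
g_s(A)=\inf\bigl\{G_s(\ell_A+\varphi,Q_1):\varphi\in L^p_{\rm loc}(\Rd;\R^m)\ 1\hbox{-periodic}\bigr\}.
\ee
\end{theorem}

The functions $g_s$ are locally equi-bounded and equi-Lipschitz by \eqref{class} below. Hence the convergence of $\lambda_j$ and of $g_{s_j}$ always holds along a subsequence, and Theorem \ref{thm:main} describes every possible $\Gamma$-limit as $\e\to0$ and $s\to1$. By \eqref{growth} and \cite{bbm}, sequences that are bounded in $L^p$ and have bounded energy are precompact in $L^p$.

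We say that $f$ has \emph{trace} $f_0$ on the diagonal if $f_0$ is a Carath\'eodory function and
\be\label{trace}
f_\rho(\cdot,A)\to f_0(\cdot,A)\quad\hbox{in }L^1_{\rm loc}(\Rd)\hbox{ as }\rho\to0,\hbox{ for every }A.
\ee
In this case we set
\[
f_{{\rm hom},T}(A)=\inf\Bigl\{\fint_{Q_T}f_0(x,A+\nabla\varphi)\,dx:\varphi\in W^{1,p}_0(Q_T;\R^m)\Bigr\},\qquad\fh=\lim_{T\to+\infty}f_{{\rm hom},T}.
\]
The limit exists if $f_0$ is periodic \cite{BDF,Mu}; if $f_0$ is also convex, it equals the infimum of $\int_{Q_1}f_0(x,A+\nabla\varphi)dx$ over smooth $1$-periodic $\varphi$. If $f_0$ is stationary and ergodic, the limit exists almost surely and is deterministic \cite{DMM,MM}.

\begin{theorem}\label{thm:trace}
Assume \eqref{growth}, \eqref{lip}, \eqref{mean} and \eqref{regime}. Then $F_{\e_j,s_j}$ $\Gamma$-converges to the functional $F$ of Theorem \ref{thm:main}, with $W=\lambda\fh+(1-\lambda)\ov f$, in each of the following cases.

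{\rm(i)} $p>1$, $f$ is $1$-periodic in $x$, and \eqref{trace} holds.

{\rm(ii)} $p=1$, $f$ is $1$-periodic in $x$ and convex in $w$, and there are a continuous function $f_*$ and a modulus of continuity $\varpi$ such that
\[
|f(x,\xi,w)-f_*(y,\hat\xi,w)|\le\varpi(|x-y|+|\xi|)(1+|w|).
\]
Here $f_0(x,A)=\fint_{S^{d-1}}f_*(x,\nu,A\nu)\,d\mathcal H^{d-1}(\nu)$.

{\rm(iii)} $p>1$, and $f=f^\omega$, $f_0=f_0^\omega$ are jointly measurable random integrands satisfying \eqref{mean} and \eqref{trace} almost surely, with $\alpha$, $\beta$, $\ov f$ deterministic. They are stationary; that is, $f^\omega(x+z,\cdot,\cdot)=f^{\tau_z\omega}(x,\cdot,\cdot)$ and $f_0^\omega(x+z,\cdot)=f_0^{\tau_z\omega}(x,\cdot)$, where $(\tau_z)_{z\in\Rd}$ is a measurable, ergodic, measure-preserving action on the probability space. In this case the convergence holds almost surely.
\end{theorem}

\begin{remark}[Examples]\label{re:model}
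Let $f(x,\xi,w)=\tilde f(x,x+\xi,w)$, with $\tilde f$ $1$-periodic in each of its first two variables. By the Riemann--Lebesgue lemma and \eqref{lip}, condition \eqref{mean} holds with
\[
\ov f(A)=\fint_{S^{d-1}}\iint_{Q_1\times Q_1}\tilde f(x,y,A\nu)\,dxdy\,d\mathcal H^{d-1}(\nu).
\]
In particular, Theorem \ref{thm:main} applies to $a(x,y)|w|^p$ for every $p\ge1$ and every Borel periodic $a$ bounded between positive constants. Condition \eqref{trace} holds if $\tilde f$ is continuous, and for $a(x,y)|w|^2$ we recover \eqref{law}, and the theorem of \cite{BBD}. By the continuity of translations in $L^1$, it also holds for $a(x)b(y)|w|^p$ with $a,b$ only measurable. If $a,b$ are stationary ergodic fields, this last integrand falls under (iii), since \eqref{mean} follows from the ergodic theorem. Case (ii) contains $a(x,y)|w|$ with $a$ continuous, and hence, by the coarea formula, weighted fractional perimeters. Finally, if $p>1$ and $f$ depends only on $w$, then $\fh=\ov f{}\qc$, and the limit density is $\ov f{}\qc$ for every $\lambda$.
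\end{remark}

\begin{remark}[Failure of the convex combination]\label{re:nonconvex}
Let $d=m=1$, $p=2$ and
\[
f(x,\xi,w)=a(x)(|w|-b(x))^2,
\]
with $a,b$ smooth, positive and $1$-periodic. Denote means by a bar, and the harmonic mean of $a$ by $\underline a$. Suppose that $b_1:=\ov{ab}/\ov a>\ov b$, as is the case when $b=a$ is not constant. With $\kappa=\ov{ab^2}-\ov a\,b_1^2$ we have
\[
\ov f(A)=\ov a\,(|A|-b_1)^2+\kappa,\qquad\fh(A)=\underline a\,\bigl((|A|-\ov b)^+\bigr)^2 .
\]
Since $W$ is even and $W\qc$ is its convex envelope,
\[
W\qc(0)=\min W=(1-\lambda)\kappa+\frac{\lambda(1-\lambda)\,\underline a\,\ov a}{\lambda\underline a+(1-\lambda)\ov a}\,(b_1-\ov b)^2 .
\]
For $0<\lambda<1$ this is strictly larger than $(1-\lambda)\kappa$, the convex combination of the limit densities for $\lambda=0$ and $\lambda=1$. It is also strictly smaller than $W(0)$.
\end{remark}

\begin{remark}[Coefficients without a trace]
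The convergence of $g_{s_j}$ cannot be omitted from Theorem \ref{thm:main}. Let $d=m=1$, $p=2$, and $a(x,y)=b(y-x)$ with $b(\xi)=2+\sin\log|\log{\rm dist}(\xi,\Z)|$ for $\xi\notin\Z$. By Jensen's inequality $\varphi=0$ is optimal in \eqref{onecell}, so that
\[
g_s(1)=\int_0^1b(t^{1/\theta})\,dt=2+{\rm Im}\Bigl(\theta^{-i}\int_0^1|\log t|^i\,dt\Bigr)+o(1)=2+{\rm Im}\bigl(\theta^{-i}\,\Gamma(1+i)\bigr)+o(1).
\]
This has no limit as $s\to1$. Thus, for a measurable coefficient depending on both points, the $\Gamma$-limit may fail to exist even when $1-s=\e^3$.
\end{remark}

We now collect the tools for the proofs. For $u\in L^p(\Rd;\R^m)$ we set
\[
[u]^p_{s,\rho}=\rho^{-\theta}\int_{B_\rho}\|D_hu\|_p^p\,d\mu_s(h).
\]
The following estimate is of a standard type (compare \cite{bbm,FBS}).

\begin{lemma}\label{lemma:transl}
For all $y\in\Rd$ and $\rho>0$ we have $\|u(\cdot+y)-u\|_p\le C(|y|+\rho)[u]_{s,\rho}$. The same holds for $1$-periodic functions, with all norms taken on $Q_1$.
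\end{lemma}

\begin{proof}
The numbers $\rho^{-\theta}\mu_s(R_{2^{-k}\rho})$, $k\ge0$, add up to $1$. By \eqref{mass} there is $r=2^{-k}\rho$ with $\int\|D_hu\|_p^p\,d\pi_r\le2[u]_{s,\rho}^p$. If $|y|\le r/8$ and $5r/8<|h|<7r/8$, then $h$ and $h-y$ belong to $R_r$, and
\[
\|u(\cdot+y)-u\|_p\le\|u(\cdot+h)-u\|_p+\|u(\cdot+h-y)-u\|_p .
\]
Averaging in $h$ gives $\|u(\cdot+y)-u\|_p\le Cr[u]_{s,\rho}$. An arbitrary $y$ is a sum of at most $1+8|y|/r$ such vectors.
\end{proof}

\begin{remark}[Bounds for the cell problems]\label{re:bounds}
If $\varphi$ attains $g_{s,T}(z,A)$ up to an error at most $1$, then by \eqref{growth}, and by Lemma \ref{lemma:transl} with $y=Te_1$,
\be\label{almost}
[\varphi]^p_{s,1}\le C(1+|A|^p)T^d,\qquad\|\varphi\|_p^p\le C(1+|A|^p)T^{d+p}.
\ee
Each of the functions $V=g_{s,T},\,f_\rho,\,\ov f_T$ is non-negative and satisfies
\be\label{class}
\begin{gathered}
C^{-1}|A|^p-\beta\le V(z,A)\le\beta(1+|A|^p),\\
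|V(z,A)-V(z,A')|\le C(1+|A|+|A'|)^{p-1}|A-A'| .
\end{gathered}
\ee
For $g_{s,T}$, the lower bound follows from Jensen's inequality, since $D_\xi\varphi$ has zero mean on $Q_T(z)$ for $|\xi|\le1$. The Lipschitz bound follows from \eqref{lip}, \eqref{almost} and H\"older's inequality. The energy is continuous with respect to $[\cdot]_{s,1}$, so the infimum can be restricted to the translates by $z$ of a fixed countable set. Hence $g_{s,T}$ is measurable in $z$, and in $\omega$ in the random case.
\end{remark}

We say that $\rho>0$ is a \emph{$\delta$-regular scale} for $u$, with \emph{approximant} $v\in W^{1,p}_{\rm loc}(\Rd;\R^m)$, if
\[
\|u-v\|_p\le\delta\rho\qquad\hbox{and}\qquad\|\nabla v(\cdot+y)-\nabla v\|_p\le\delta\quad\hbox{for }|y|\le\rho .
\]
This property is preserved if the same affine function is added to $u$ and $v$. Integrating $\nabla v$ along segments, we see that it implies
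\be\label{taylor}
\|u(\cdot+y+h)-u(\cdot+y)-(\nabla v)h\|_p\le C\delta\rho\qquad\hbox{for }|y|,|h|\le\sqrt d\,\rho .
\ee

\begin{lemma}\label{lemma:scales}
Let $p>1$ and $M,\delta>0$. There exists $N=N(M,\delta,p,d,m)$ with the following property. If $u\in L^p(\Rd;\R^m)$ and $[u]_{s,r}\le M$, then all but at most $N$ of the scales $2^kr$, $k\in\N$, are $\delta$-regular for $u$, with approximants $v\in W^{1,p}(\Rd;\R^m)$ such that $\|\nabla v\|_p\le CM$. The constant $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:transl}, a mollification $v_0$ of $u$ at scale $r$ satisfies $\|u-v_0\|_p\le M'r$ and $\|\nabla v_0\|_p\le M'$, with $M'=CM$. Let
\[
a_k=\min\bigl\{\|\nabla v\|_p:v\in W^{1,p}(\Rd;\R^m),\ \|u-v\|_p\le\delta2^kr\bigr\},
\]
and fix $K\in\N$ with $2^K\delta\ge\delta+M'$. The sequence $a_k$ is non-increasing and $a_K\le M'$, so that $\sum_{k\ge K}(a_k-a_{k+K})\le KM'$. By the uniform convexity of $L^p$ there is $\eta>0$ such that
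\[
\|X\|_p=\|Y\|_p\le M',\quad\Bigl\|\frac{X+Y}2\Bigr\|_p\ge\|X\|_p-\eta\qquad\Longrightarrow\qquad\|X-Y\|_p\le\delta .
\]
With at most $K+KM'/\eta$ exceptions, we have $k\ge K$ and $a_k-a_{k+K}\le\eta$. For such a $k$, let $\rho=2^kr$, let $v$ attain $a_k$, and let $|y|\le\rho$. The function $\tilde v=\frac12(v+v(\cdot+y))$ satisfies
\[
\|u-\tilde v\|_p\le\delta\rho+M'\rho\le\delta2^{k+K}r .
\]
Hence $\|\nabla\tilde v\|_p\ge a_{k+K}\ge\|\nabla v\|_p-\eta$, and therefore $\|\nabla v(\cdot+y)-\nabla v\|_p\le\delta$.
\end{proof}

\begin{remark}[Selection of scales]\label{re:selection}
Let $p>1$, $s_j\to1$, $r_j\to0$, $r_j^{\theta_j}\to t$, and $\sup_j[u_j]_{s_j,r_j}<+\infty$. The number of scales $\rho=2^kr_j$ in $(r_j,1]$ diverges, and the total $\mu_{s_j}$-mass of their annuli $R_\rho$ tends to $1-t$. For fixed $\delta$, only a bounded number of them lie outside $[r_j/\delta,\delta]$ or are not $\delta$-regular for $u_j$, and each annulus has mass at most $\theta_j\to0$. By a diagonal argument we find $\delta_j\to0$ and, for large $j$, non-empty sets $\mathcal S_j\subset[r_j/\delta_j,\delta_j]$ of such scales, all $\delta_j$-regular for $u_j$, with
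\[
\gamma_j:=2^{-\theta_j}\sum_{\rho\in\mathcal S_j}\mu_{s_j}(R_\rho)\to1-t .
\]
The gradients of the approximants are equi-bounded in $L^p$.
\end{remark}

The next lemma compares the energies at a regular scale with the cell problems. It relies on De Giorgi's method for matching boundary values (see \cite{BDF}).

\begin{lemma}\label{lemma:cutoff}
{\rm(a)} Let $L\ge2$ be an integer, $T\ge8L^2$, and $Q=Q_T(z)$. For every $u\in L^p_{\rm loc}(\Rd;\R^m)$ and every affine function $\ell$ with gradient $A$,
\[
g_{s,T}(z,A)\le\Bigl(1+\frac CL\Bigr)\frac{G_s(u,Q)}{T^d}+\frac CL(1+|A|^p)+\frac{CL^{2p}}{T^{d+p}}\int_Q|u-\ell|^p\,dx .
\]
{\rm(b)} Let $\delta\le1/64$ and $T\ge1/\delta$, and let $\rho=T\e$ be a $\delta$-regular scale for $u$ with approximant $v$. If $U',U$ are bounded open sets with $U'+Q_\rho\subset U$, then
\begin{align}
\int_{U'}g_{s,T}\Bigl(\frac x\e,\nabla v\Bigr)dx&\le(1+C\delta^{1/4})\,G_{\e,s}(u,U)+C\delta^{1/4},\label{short}\\
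\int_{U'}\ov f_T\Bigl(\frac x\e,\nabla v\Bigr)dx&\le E_{\e,\rho}(u,U)+C\delta,\label{long}
\end{align}
where $C$ also depends on upper bounds for $|U|$ and $\|\nabla v\|_{L^p(U)}$.
\end{lemma}

\begin{proof}
(a) Let $b=T/(4L^2)\ge2$ and $Q^i=Q_{T-2ib}(z)$. For $i=1,\dots,L$ let $\psi_i$ be a cut-off function equal to $1$ on $Q^{i+1}$ and to $0$ outside $Q^i$, with $|\nabla\psi_i|\le1/b$. Set $u_i=\ell+\psi_i(u-\ell)$. Then $u_i-\ell$ is admissible for $g_{s,T}(z,A)$, and
\[
D_\xi u_i(x)=\psi_i(x)D_\xi u(x)+(1-\psi_i(x))A\hat\xi+(u-\ell)(x+\xi)\,D_\xi\psi_i(x).
\]
Let $S_i$ be the set of points at distance less than $1$ from $Q^i\setminus Q^{i+1}$. Then $S_i+B_1\subset Q$, and no point belongs to more than two of the $S_i$. If $x\in Q\setminus S_i$, then either $u_i=u$ on $B_1(x)$, or $u_i=\ell$ on $B_1(x)$ and $x\notin Q^{L+1}$. Since $|Q\setminus Q^{L+1}|\le CT^d/L$, by \eqref{growth} we get
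\[
G_s(u_i,Q)\le G_s(u,Q)+CG_s(u,S_i)+C(1+|A|^p)\Bigl(\frac{T^d}L+|S_i|\Bigr)+\frac C{b^p}\int_Q|u-\ell|^p\,dx .
\]
Averaging over $i$ proves (a).

(b) For $x\in U'$ we apply (a), with $L=\lfloor\delta^{-1/4}\rfloor$ and $z=x/\e$, to the rescalings of $u$ and of $x'\mapsto u(x)+\nabla v(x)(x'-x)$. This gives
\begin{multline*}
g_{s,T}\Bigl(\frac x\e,\nabla v(x)\Bigr)\le\Bigl(1+\frac CL\Bigr)\frac{G_{\e,s}(u,Q_\rho(x))}{\rho^d}+\frac CL(1+|\nabla v(x)|^p)\\
+\frac{CL^{2p}}{\rho^p}\fint_{Q_\rho}|u(x+h)-u(x)-\nabla v(x)h|^p\,dh .
\end{multline*}
We integrate over $U'$. By \eqref{taylor} the last term contributes at most $CL^{2p}\delta^p\le C\delta^{1/4}$, and \eqref{short} follows by Fubini's theorem. Next, we have
\[
\ov f_T\Bigl(\frac x\e,\nabla v(x)\Bigr)=\fint_{Q_\rho}\int f\Bigl(\frac{x+y}\e,\frac h\e,\nabla v(x)\hat h\Bigr)d\pi_\rho(h)\,dy .
\]
By \eqref{taylor}, \eqref{lip} and H\"older's inequality, replacing $\nabla v(x)\hat h$ with $D_hu(x+y)$ changes the integral over $U'$ by at most $C\delta$. Fubini's theorem then gives \eqref{long}.
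\end{proof}

In the opposite direction, solutions of the cell problems can be glued together. By a piecewise-affine function on $U$ we mean a Lipschitz function on $\Rd$ that is affine on each element of a finite family of simplices covering $U$.

\begin{lemma}\label{lemma:glue}
Let $U$ be a bounded Lipschitz open set and let $u$ be piecewise affine on $U$. If $T\ge3$ and $T\e\le1$, there exists $\phi$, vanishing outside $\{x\in U:{\rm dist}(x,\partial U)>\e\}$, such that $[\phi]_{s,\e}\le C$, $\|\phi\|_p\le CT\e$, and
\[
G_{\e,s}(u+\phi,U)\le\int_Ug_{s,T}\Bigl(\frac x\e,\nabla u\Bigr)dx+CT\e .
\]
Here $C$ also depends on $u$ and $U$.
\end{lemma}

\begin{proof}
Let $\rho=T\e$, and let $U^*$ be the set of points $x$ such that $Q_{2\rho}(x)$ is contained in $U$ and in one of the simplices. Averaging over $y\in Q_\rho$, we find $y$ such that the set $I=(y+\rho\Z^d)\cap U^*$ satisfies
\[
\sum_{x\in I}\rho^dg_{s,T}\Bigl(\frac x\e,\nabla u(x)\Bigr)\le\int_{U^*}g_{s,T}\Bigl(\frac x\e,\nabla u\Bigr)dx .
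\]
For $x\in I$ let $\varphi_x$ attain $g_{s,T}(x/\e,\nabla u(x))$ up to an error $\rho$, and set $\phi=\sum_{x\in I}\e\varphi_x(\cdot/\e)$. Each summand vanishes within distance $\e$ of the boundary of its cube $Q_\rho(x)$, so that it affects only the energy of that cube. The part of $U$ not covered by these cubes has measure at most $C\rho$, and there the integrand is bounded. This proves the energy estimate. The bounds on $\phi$ follow from \eqref{almost}.
\end{proof}

Let $\psi$ be piecewise affine with compact support in $Q_1$. We apply Lemma \ref{lemma:glue} with $U=Q_1$, $u=\ell_A+\psi$, $\e=1/T'$ and the integrand $f(z+\cdot,\cdot,\cdot)$. If $T'\ge T$ and ${\rm supp}\,\psi\subset Q_{1-2/T'}$, after rescaling we obtain
\be\label{subadd}
g_{s,T'}(z,A)\le\int_{Q_1}g_{s,T}\bigl(z+T'y,A+\nabla\psi(y)\bigr)dy+C\frac T{T'},
\ee
with $C$ depending on $A$ and $\psi$.

Finally, we recall two classical results, for $p>1$ and a bounded Lipschitz open set $U$. By the \emph{relaxation theorem} (see \cite[Chapter 9]{Dac}), if $V$ is a Carath\'eodory function satisfying \eqref{class}, the sequential weak lower-semicontinuous envelope of $\int_UV(x,\nabla v)dx$ in $W^{1,p}$ is $\int_UV\qc(x,\nabla v)dx$, with or without prescribed boundary values. By the \emph{decomposition lemma} \cite[Lemma 1.2]{FMP}, if $v_j\rightharpoonup v$ in $W^{1,p}(U;\R^m)$, then along a subsequence there are $z_j\rightharpoonup v$ with $|\nabla z_j|^p$ equi-integrable and $|\{\nabla z_j\ne\nabla v_j\}|\to0$.

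\begin{lemma}\label{lemma:lsc}
Let $V_j,V$ be non-negative Carath\'eodory functions satisfying \eqref{class} with fixed constants, and let $V_j(\cdot,A)\to V(\cdot,A)$ in $L^1(U)$ for a dense set of matrices $A$. Then
\be\label{locunif}
\int_U\sup_{|A|\le R}|V_j(x,A)-V(x,A)|\,dx\to0\qquad\hbox{for every }R>0 .
\ee
If $p>1$ and $v_j\rightharpoonup v$ in $W^{1,p}(U;\R^m)$, then $\liminf_j\int_UV_j(x,\nabla v_j)dx\ge\int_UV\qc(x,\nabla v)dx$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{class}, using finite nets in $\{|A|\le R\}$. For the second, we pass to a subsequence realizing the lower limit and take $z_j$ as above. By $V_j\ge0$, equi-integrability and \eqref{locunif},
\[
\int_UV_j(x,\nabla v_j)\,dx\ge\int_UV_j(x,\nabla z_j)\,dx-o(1)=\int_UV(x,\nabla z_j)\,dx-o(1).
\]
We conclude by the relaxation theorem.
\end{proof}

\section{Proof of the results}
We write $F_j=F_{\e_j,s_j}$, $G_j=G_{\e_j,s_j}$ and $\mu_j=\mu_{s_j}$. In the first two subsections we prove that $F_j$ $\Gamma$-converges to $F$ under the following assumption: for every $A$, and every sequence $T_j\to+\infty$ with $T_j\e_j\to0$,
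\be\label{H}\tag{H}
g_{s_j,T_j}\Bigl(\frac\cdot{\e_j},A\Bigr)\to g(A)\quad\hbox{and}\quad\ov f_{T_j}\Bigl(\frac\cdot{\e_j},A\Bigr)\to\ov f(A)\quad\hbox{in }L^1_{\rm loc}(\Rd).
\ee
If $p=1$ we also assume that $f$ is periodic in $x$ and convex in $w$, so that $W$ is convex. Note that $g$, $\ov f$ and $W$ inherit \eqref{class}. In the third subsection we verify \eqref{H} under the hypotheses of Theorems \ref{thm:main} and \ref{thm:trace}.

\subsection{Liminf inequality}
Let $u_j\to u$ in $L^p(\Om;\R^m)$. Passing to a subsequence, we may assume that $F_j(u_j)$ has a finite limit. Fix $\eta\in(0,1)$ and open sets $\Om'\subset\subset\Om''\subset\subset\Om$, with $\Om'$ Lipschitz. Choose $r_0>0$ and $\chi\in C_c^\infty(\Om)$ such that $\chi=1$ on $\Om''+B_{2r_0}$ and ${\rm dist}({\rm supp}\,\chi,\partial\Om)>2r_0$. Let $\tilde u_j=\chi u_j$, extended by zero. Since
\[
D_h\tilde u_j(x)=\chi(x)D_hu_j(x)+u_j(x+h)D_h\chi(x),
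\]
by \eqref{growth} the integrals $\int_{B_{r_0}}\|D_h\tilde u_j\|_p^p\,d\mu_j$ are bounded. We set
\[
r_j=\max\{\e_j,\eta^{1/\theta_j}\}.
\]
Then $r_j\to0$, $r_j^{\theta_j}\to t:=\max\{\lambda,\eta\}$, and $[\tilde u_j]^p_{s_j,r_j}\le C/\eta$.

\smallskip
\textit{The case $p>1$.} Let $\mathcal S_j$, $\delta_j$ and $\gamma_j$ be given by Remark \ref{re:selection} for $\tilde u_j$. Let $\rho_j$ minimize $\rho\mapsto E_{\e_j,\rho}(\tilde u_j,\Om'')$ in $\mathcal S_j$, and let $v_j$ be the corresponding approximant. The annuli $R_\rho$, $\rho\in\mathcal S_j$, are disjoint, and for large $j$ they are contained in $B_{r_0}\setminus B_{\e_j}$. By \eqref{mass} and the choice of $\rho_j$,
\be\label{split}
\frac p{\sg}F_j(u_j)\ge\lambda_jG_j(\tilde u_j,\Om'')+\gamma_jE_{\e_j,\rho_j}(\tilde u_j,\Om'').
\ee
Let $T_j=\rho_j/\e_j$, so that $T_j\ge1/\delta_j$ and $T_j\e_j\le\delta_j$. We apply \eqref{short} and \eqref{long} on $\Om'$. Since $\lambda_jG_j(\tilde u_j,\Om'')$ is bounded, we get
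\be\label{onegradient}
\frac p{\sg}F_j(u_j)\ge\int_{\Om'}V_j(x,\nabla v_j)\,dx-o(1),
\ee
where
\[
V_j(x,A)=\lambda_j\,g_{s_j,T_j}\Bigl(\frac x{\e_j},A\Bigr)+\gamma_j\,\ov f_{T_j}\Bigl(\frac x{\e_j},A\Bigr).
\]
By \eqref{H}, $V_j(\cdot,A)$ converges in $L^1(\Om')$ to $\lambda g(A)+(1-t)\ov f(A)\ge(1-\eta)W(A)$. Moreover, $\|v_j-\tilde u_j\|_p\to0$ and $\|\nabla v_j\|_p$ is bounded. Hence $u\in W^{1,p}(\Om';\R^m)$ and $v_j\rightharpoonup u$ in that space. Lemma \ref{lemma:lsc} gives
\[
\lim_j\frac p{\sg}F_j(u_j)\ge(1-\eta)\int_{\Om'}W\qc(\nabla u)\,dx .
\]
We let $\eta\to0$ and $\Om'\nearrow\Om$. Since $W\qc(A)\ge C^{-1}|A|^p-\beta$, we conclude that $u\in W^{1,p}(\Om;\R^m)$ and $\lim_jF_j(u_j)\ge F(u)$.

\smallskip
\textit{The case $p=1$.} Here regular scales are produced by averaging lattice translations. Let $\zeta$ be a mollifier supported in $B_{r_0/2}$, and set
\[
\hat u_j=\sum_{k\in\Z^d}\Bigl(\int_{Q_{\e_j}(\e_jk)}\zeta\,dy\Bigr)\tilde u_j(\cdot-\e_jk),\qquad v_j=\tilde u_j*\zeta .
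\]
By convexity and periodicity, for large $j$,
\[
\frac1{\sg}F_j(u_j)\ge\int_{\Om''}\int_{B_{r_0}}f\Bigl(\frac x{\e_j},\frac h{\e_j},D_h\hat u_j\Bigr)d\mu_j\,dx .
\]
Lemma \ref{lemma:transl} gives $\|\hat u_j-v_j\|_1\le Cr_j$, and $v_j$ is bounded in $W^{2,1}(\Rd;\R^m)$. Hence, for every $\delta$, all scales in $[Cr_j/\delta,\delta/C]$ are $\delta$-regular for $\hat u_j$ with approximant $v_j$. The selection in Remark \ref{re:selection} can therefore be carried out for $\hat u_j$. We obtain \eqref{split} with $\hat u_j$ in place of $\tilde u_j$, and then \eqref{onegradient}. Since $\nabla v_j\to\nabla(u*\zeta)$ uniformly on $\Om'$, by \eqref{H} and \eqref{locunif} we have
\[
\lim_j\frac1{\sg}F_j(u_j)\ge(1-\eta)\int_{\Om'}W(\nabla(u*\zeta))\,dx .
\]
For a convex $W$ satisfying \eqref{class}, the expression defining $F$ on $BV$ is the $L^1$-lower-semicontinuous envelope of $\sg\int W(\nabla u)dx$ on $W^{1,1}$, on any bounded Lipschitz open set \cite{GS}. We conclude by letting $\zeta$ tend to the Dirac mass, $\eta\to0$ and $\Om'\nearrow\Om$.

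\subsection{Limsup inequality}
We first prove the bound with $W$ in place of $W\qc$ for piecewise-affine functions, and then we relax.

\smallskip
\textit{Step $1$.} Let $u$ be piecewise affine on $\Om$. Choose $T_j\to+\infty$ so slowly that $T_j\e_j\to0$ and $\theta_jT_j^p\to0$, and let $\phi_j$ be given by Lemma \ref{lemma:glue} with $U=\Om$. Then $u_j=u+\phi_j\to u$ in $L^p$. With $D={\rm diam}\,\Om$ we have
\[
\frac p{\sg}F_j(u_j)\le\lambda_jG_j(u_j,\Om)+J_j(u_j),\qquad J_j(v):=\int_\Om\int_{B_D\setminus B_{\e_j}}f\Bigl(\frac x{\e_j},\frac h{\e_j},D_hv\Bigr)d\mu_j\,dx .
\]
Since $\nabla u$ takes finitely many values, Lemma \ref{lemma:glue} and \eqref{H} give
\be\label{up1}
\limsup_j\lambda_jG_j(u_j,\Om)\le\lambda\int_\Om g(\nabla u)\,dx .
\ee

\smallskip
\textit{Step $2$.} As in \cite{BMS}, the correctors do not affect the long interactions. Indeed,
\[
\int_{\Rd\setminus B_{\e_j}}\|D_h\phi_j\|_p^p\,d\mu_j\le2^p\|\phi_j\|_p^p\,\frac{\theta_j\,\e_j^{\theta_j-p}}{p-\theta_j}\le C\theta_jT_j^p\to0 .
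\]
By \eqref{lip} and H\"older's inequality, $J_j(u_j)-J_j(u)\to0$.

We cover $B_D\setminus B_{\e_j}$ with the annuli $R_\rho$, where $\rho=2^k\e_j<2D$ and $k\ge1$. Their total mass tends to $1-\lambda$. If $\delta_j\to0$ slowly enough, those with $\rho\notin[\e_j/\delta_j,\delta_j]$ have vanishing total mass, and they are negligible because $u$ is Lipschitz. Consider the other ones. Outside a subset of $\Om$ of measure at most $C\rho$, the function $u$ is affine on balls of radius $(1+\sqrt d)\rho$. Hence, by Fubini's theorem,
\[
E_{\e_j,\rho}(u,\Om)\le\int_\Om\ov f_{\rho/\e_j}\Bigl(\frac x{\e_j},\nabla u\Bigr)dx+C\rho .
\]
The right-hand side tends to $\int_\Om\ov f(\nabla u)dx$ uniformly for $\rho\in[\e_j/\delta_j,\delta_j]$, since \eqref{H} holds for every admissible sequence $T_j$. By \eqref{mass} we obtain
\be\label{up2}
\limsup_jJ_j(u_j)\le(1-\lambda)\int_\Om\ov f(\nabla u)\,dx .
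\ee

\smallskip
\textit{Step $3$.} By \eqref{up1} and \eqref{up2},
\[
\Gamma\hbox{-}\limsup_jF_j(u)\le\frac{\sg}p\int_\Om W(\nabla u)\,dx
\]
for piecewise-affine $u$. These functions are dense in $W^{1,p}(\Om;\R^m)$, where the right-hand side is strongly continuous. The left-hand side is lower semicontinuous in $L^p$. Hence the inequality holds on $W^{1,p}(\Om;\R^m)$, and the right-hand side can be replaced by its lower-semicontinuous envelope. This envelope is $F$, by the relaxation theorem if $p>1$ and by \cite{GS} if $p=1$.

\subsection{Convergence of the cell problems}
In \eqref{H} the side $T_j$ may grow arbitrarily fast with respect to $1/(1-s_j)$. We show that it is enough to control the cell problems when $T$ is kept fixed as $s_j\to1$.

\begin{proposition}\label{prop:exchange}
Let $p>1$, $\e_j\to0$ and $s_j\to1$. Suppose that for every $A$ and every ball $B$
\be\label{iterated}
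\lim_{\N\ni T\to+\infty}\ \limsup_j\int_B\Bigl|g_{s_j,T}\Bigl(\frac x{\e_j},A\Bigr)-g(A)\Bigr|\,dx=0 .
\ee
Then the first convergence in \eqref{H} holds.
\end{proposition}

\begin{proof}
We take $z=x/\e_j$ in \eqref{subadd}, average over $x\in B$, and let first $j$, then $T'$, and finally $T$ tend to $+\infty$. We obtain $g(A)\le\int_{Q_1}g(A+\nabla\psi)dy$ for all piecewise-affine $\psi$ with compact support in $Q_1$. Since $g$ satisfies \eqref{class}, it is quasiconvex.

Now fix $A$, and let $T_j\to+\infty$ with $T_j\e_j\to0$. Using \eqref{subadd} with $\psi=0$ and $T'=T_j$, and letting first $j$ and then $T$ tend to $+\infty$, we get
\[
\int_B\Bigl(g_{s_j,T_j}\Bigl(\frac x{\e_j},A\Bigr)-g(A)\Bigr)^+dx\to0 .
\]
It therefore remains to prove that
\be\label{lowercell}
\liminf_j\int_Bg_{s_j,T_j}\Bigl(\frac x{\e_j},A\Bigr)dx\ge|B|\,g(A).
\ee
Lemma \ref{lemma:glue} provides $\phi_j\to0$ in $L^p$, with $M:=\sup_j[\phi_j]_{s_j,\e_j}<+\infty$ and
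\be\label{glued}
G_j(\ell_A+\phi_j,B)\le\int_Bg_{s_j,T_j}\Bigl(\frac x{\e_j},A\Bigr)dx+o(1).
\ee
Let $(A_i)$ be a dense sequence of matrices. For $n\in\N$, let $N_n$ be given by Lemma \ref{lemma:scales} with $\delta=1/n$. By \eqref{iterated} we can choose $k_n\ge n$, and then an increasing sequence $j_n$, such that
\[
2^k\e_j\le\frac1n\qquad\hbox{and}\qquad\int_B\Bigl|g_{s_j,2^k}\Bigl(\frac x{\e_j},A_i\Bigr)-g(A_i)\Bigr|\,dx\le\frac1n
\]
whenever $j\ge j_n$, $i\le n$ and $k_n\le k\le k_n+N_n$. If $j_n\le j<j_{n+1}$, one of these $N_n+1$ values of $k$ gives a $\frac1n$-regular scale $2^k\e_j$ for $\phi_j$. We set $T_j'=2^k$ and call $w_j$ the approximant. Then $w_j\rightharpoonup0$ in $W^{1,p}$, and $g_{s_j,T_j'}(\cdot/\e_j,A_i)\to g(A_i)$ in $L^1(B)$ for every $i$. For a ball $B'\subset\subset B$, estimate \eqref{short} and Lemma \ref{lemma:lsc} give
\[
\liminf_jG_j(\ell_A+\phi_j,B)\ge\liminf_j\int_{B'}g_{s_j,T'_j}\Bigl(\frac x{\e_j},A+\nabla w_j\Bigr)dx\ge|B'|\,g\qc(A)=|B'|\,g(A).
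\]
Together with \eqref{glued}, this proves \eqref{lowercell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof constants may depend on $A$. By periodicity, $\ov f_T(z,A)=\ov f_T(0,A)+O(1/T)$ uniformly in $z$, so that the second convergence in \eqref{H} follows from \eqref{mean}.

Every cube of side $T+1$ contains an integer translate of any given cube of side $T$. Extending test functions by zero, we get
\be\label{shift}
g_{s,T+1}(z,A)\le g_{s,T}(z',A)+\frac CT\qquad\hbox{for all }z,z'.
\ee
Combined with \eqref{subadd} for $\psi=0$, this yields
\be\label{fekete}
g_{s,T'}(z,A)\le g_{s,T}(z',A)+\frac CT+C\frac T{T'}\qquad\hbox{for all }z,z'\hbox{ and }T'\ge T+1 .
\ee
Letting $T'\to+\infty$ and then $T\to+\infty$, we see that $g_{s,T}(z,A)$ converges to a limit $g_s(A)$, uniformly in $z$.

Let $p>1$. By \eqref{class}, every subsequence has a further subsequence along which $g_{s_j,T}(0,A)$ converges for all $A$ and all integers $T\ge3$. The limits still satisfy \eqref{fekete} with $z=z'=0$, hence they converge to some $g^*(A)$ as $T\to+\infty$. By \eqref{shift}, condition \eqref{iterated} holds with $g^*$ in place of $g$, and it does so for any infinitesimal sequence in place of $\e_j$. To identify $g^*$, fix $A$ and choose $T_j\ge j$ such that
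\[
\sup_z|g_{s_j,T_j}(z,A)-g_{s_j}(A)|\le\frac1j .
\]
Proposition \ref{prop:exchange}, applied with $T_j^{-2}$ in place of $\e_j$, gives $g^*(A)=\lim_jg_{s_j}(A)=g(A)$. Applied with the original $\e_j$, it gives \eqref{H} along the subsequence. Since the limit is independent of the subsequence, \eqref{H} holds.

Now let $f$ be convex and $p\ge1$. Denote by $g^\#_s(A)$ the right-hand side of \eqref{onecell}, which is convex in $A$, and let $T\ge64$ be an integer. If $\varphi$ is admissible for $g_{s,T}(0,A)$, we extend it $T$-periodically and average its $T^d$ integer translates. By convexity this shows that $g_s^\#(A)\le g_{s,T}(0,A)$. Conversely, an almost optimal $\varphi$ in \eqref{onecell} with zero mean satisfies $\|\varphi\|_{L^p(Q_1)}\le C$, by Lemma \ref{lemma:transl}. Lemma \ref{lemma:cutoff}(a), with $u=\ell_A+\varphi$ and $L=\lfloor T^{1/4}\rfloor$, then gives
\[
g_{s,T}(0,A)\le g_s^\#(A)+CT^{-1/4}.
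\]
Hence $g_s=g_s^\#$. By \eqref{fekete} and \eqref{shift}, the convergence $g_{s,T}(z,A)\to g_s(A)$ is uniform in both $z$ and $s$. This proves \eqref{H} for $p=1$ as well.
\end{proof}

To prove Theorem \ref{thm:trace} we compute the limit as $s\to1$ on a fixed cube. No periodicity is needed here.

\begin{lemma}\label{lemma:trace}
Let $p>1$ and assume \eqref{trace}. If $s_j\to1$ and $T\ge3$, then
\[
f_{{\rm hom},T}(A)\le\liminf_jg_{s_j,T}(0,A)\le\limsup_jg_{s_j,T}(0,A)\le f_{{\rm hom},T-2}(A)+\frac CT(1+|A|^p).
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(Q_{T-2};\R^m)$. Since $|D_\xi\varphi-(\nabla\varphi)\hat\xi|\le C|\xi|$, by \eqref{mass} we have
\[
G_{s_j}(\ell_A+\varphi,Q_T)\le2^{\theta_j}\sum_{k\ge0}\mu_j(R_{2^{-k}})\Bigl(\int_{Q_T}f_{2^{-k}}(x,A+\nabla\varphi)\,dx+C2^{-k}\Bigr).
\]
The weights add up to $1$ and each of them tends to $0$. By \eqref{trace} and \eqref{locunif}, the right-hand side tends to $\int_{Q_T}f_0(x,A+\nabla\varphi)dx$. This gives the last inequality.

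For the first one, we pass to a subsequence realizing the lower limit, and let $\varphi_j$ attain $g_{s_j,T}(0,A)$ up to an error $1/j$. Fix $\eta\in(0,1)$. By \eqref{almost} we can apply Remark \ref{re:selection} to $\varphi_j$ with $r_j=\eta^{1/\theta_j}$. Let $\rho_j$ minimize $E_{1,\rho}(\ell_A+\varphi_j,Q_T)$ in $\mathcal S_j$, and let $v_j$ be the approximant. By \eqref{mass}, \eqref{taylor} and \eqref{lip},
\[
G_{s_j}(\ell_A+\varphi_j,Q_T)\ge\gamma_jE_{1,\rho_j}(\ell_A+\varphi_j,Q_T)\ge\gamma_j\int_{Q_T}f_{\rho_j}(x,A+\nabla v_j)\,dx-o(1),
\]
with $\gamma_j\to1-\eta$ and $\rho_j\to0$. Up to a subsequence, $v_j\rightharpoonup v$ in $W^{1,p}(\Rd;\R^m)$. Since $\|v_j-\varphi_j\|_p\to0$, the function $v$ vanishes outside $Q_{T-2}$. By Lemma \ref{lemma:lsc} and the relaxation theorem, the lower limit of the right-hand side is at least
\[
(1-\eta)\int_{Q_T}f_0\qc(x,A+\nabla v)\,dx\ge(1-\eta)\,T^df_{{\rm hom},T}(A).
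\]
We conclude by letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
(i) Lemma \ref{lemma:trace} and \eqref{shift} give \eqref{iterated} with $g=\fh$. Then \eqref{H} follows from Proposition \ref{prop:exchange} and from \eqref{mean}, as above.

\smallskip
(ii) By Theorem \ref{thm:main} it suffices to show that $g_s\to\fh$ as $s\to1$. Testing \eqref{onecell} with smooth periodic functions gives $\limsup_sg_s\le\fh$. For the converse, fix $A$ and let $\varphi_s$ have zero mean and attain \eqref{onecell} up to an error $1-s$. These functions are bounded in $L^1(Q_1)$ by Lemma \ref{lemma:transl}. Let $\tilde\varphi_s$ be their mollifications at a fixed scale $\eta\in(0,1)$, which are bounded in $C^2$. The function $f_*$ is convex in $w$, as a pointwise limit of convex functions. By Jensen's inequality, the hypothesis on $f_*$ and \eqref{growth},
\[
\int_{Q_1}\int_{B_\eta}f_*(x,\hat\xi,A\hat\xi+D_\xi\tilde\varphi_s)\,d\mu_s\,dx\le G_s(\ell_A+\varphi_s,Q_1)+C\varpi(2\eta).
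\]
Since $\int_{B_\eta}|\xi|\,d\mu_s\le\theta$, the left-hand side equals $\eta^\theta\int_{Q_1}f_0(x,A+\nabla\tilde\varphi_s)dx+o(1)$ as $s\to1$. Hence $\liminf_sg_s(A)\ge\fh(A)-C\varpi(2\eta)$, and we let $\eta\to0$.

\smallskip
(iii) Fix $A$, and for integers $T,n\ge3$ set
\[
X_{T,n}(\omega)=\sup_{j\ge n}|g^\omega_{s_j,T}(0,A)-\fh(A)|,\qquad Y_n(\omega)=\sup_{T'\ge n}|\ov f{}^{\,\omega}_{T'}(0,A)-\ov f(A)| .
\]
These functions are bounded and measurable; for $Y_n$, note that $\ov f_{T'}$ is continuous in $T'$. By Lemma \ref{lemma:trace}, the almost sure convergence of $f_{{\rm hom},T}$, \eqref{mean} and dominated convergence,
\[
\lim_{T}\lim_n\mathbb E[X_{T,n}]=0,\qquad\lim_n\mathbb E[Y_n]=0 .
\]
By stationarity, for $j\ge n$ and $T'\ge n$ we have
\[
|g^\omega_{s_j,T}(z,A)-\fh(A)|\le X_{T,n}(\tau_z\omega),\qquad|\ov f{}^{\,\omega}_{T'}(z,A)-\ov f(A)|\le Y_n(\tau_z\omega).
\]
By the pointwise ergodic theorem, almost surely the averages of $X_{T,n}(\tau_{x/\e_j}\omega)$ and of $Y_n(\tau_{x/\e_j}\omega)$ over every ball centred at the origin converge to their expectations. This holds simultaneously for all $T$, $n$ and all rational $A$. By \eqref{class} we deduce that almost surely, for all $A$, both \eqref{iterated} with $g=\fh$ and the second convergence in \eqref{H} hold. Proposition \ref{prop:exchange} gives the first convergence in \eqref{H}.
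\end{proof}

\begin{remark}[Kernels in which only the position oscillates]\label{re:FBS}
Since our constants depend on $f$ only through $\alpha$ and $\beta$, the first two subsections and Proposition \ref{prop:exchange} also apply to integrands depending on $j$. The energies in \cite{FBS} correspond to $f^j(x,\xi,w)=k(x,\e_j\xi)|w|^p$, with $p>1$ and $k$ periodic in $x$ and bounded between positive constants. Suppose only that $f=k(x,\xi)|w|^p$ satisfies \eqref{trace}, which is implied by the integrated condition $(K)$ of \cite{FBS}. Then $f^j_\rho=f_{\e_j\rho}$ tends to $f_0$ whenever $\e_j\rho\to0$. Hence Lemma \ref{lemma:trace} holds for $f^j$ with the same proof, and \eqref{H} follows as in case (i), with $g=\fh$ and $\ov f=\int_{Q_1}f_0\,dx$. The limit density is therefore $\lambda\fh+(1-\lambda)\ov f$, without any rate of convergence of $k$ to its profile.

The same is true for $\Om=\Rd$, the setting of \cite{FBS}. The lower bound follows by exhaustion with balls. For the upper bound, by density it suffices to consider compactly supported piecewise-affine $u$. In Lemma \ref{lemma:glue} we may take $\varphi_x=0$ where $\nabla u=0$, so that the recovery sequence is supported in a fixed compact set. For a large ball $B$, the interactions outside $B\times B$ then contribute $O(1-s_j)$.
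\end{remark}

\begin{thebibliography}{99}

\bibitem{AABPT} R. Alicandro, N. Ansini, A. Braides, A. Piatnitski, and A. Tribuzio. \emph{A Variational Theory of Convolution-Type Functionals}. Springer, 2023.

\bibitem{BJLPS} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss, and G. Schechtman. Affine approximation of Lipschitz functions and nonlinear quotients. \emph{Geom. Funct. Anal.} 9 (1999), 1092--1127.

\bibitem{BMP} J. C. Bellido, C. Mora-Corral, and P. Pedregal. Hyperelasticity as a $\Gamma$-limit of peridynamics when the horizon goes to zero. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1643--1670.

\bibitem{bbm} J. Bourgain, H. Brezis, and P. Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS, Amsterdam, 2001, 439--455.

\bibitem{BBD} A. Braides, G. C. Brusca, and D. Donati. Another look at elliptic homogenization. \emph{Milan J. Math.}, doi:10.1007/s00032-023-00389-y; arXiv:2306.12325.

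\bibitem{BDF} A. Braides and A. Defranceschi. \emph{Homogenization of Multiple Integrals}. Oxford University Press, 1998.

\bibitem{BMPS} A. Braides, S. Mannella, M. Picerni, and A. J. A. Schiavoni Piazza. Homogenization of Gagliardo seminorms: the global picture. arXiv:2611.41499, 2026.

\bibitem{BMS} A. Braides, S. Mannella, and A. J. A. Schiavoni Piazza. Homogenization and averaging in the Bourgain--Brezis--Mironescu limit. arXiv:2609.21933, 2026.

\bibitem{Brusca} G. C. Brusca. Multiscale homogenization of non-local energies of convolution-type. arXiv:2512.18697, 2025.

\bibitem{Dac} B. Dacorogna. \emph{Direct Methods in the Calculus of Variations}. Second edition, Springer, 2008.

\bibitem{DMM} G. Dal Maso and L. Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{Dor} J. R. Dorronsoro. A characterization of potential spaces. \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

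\bibitem{FBS} J. Fern\'andez Bonder and A. Salort. Localization and homogenization of anisotropic fractional energies. arXiv:2611.31416, 2026.

\bibitem{FMP} I. Fonseca, S. M\"uller, and P. Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29 (1998), 736--756.

\bibitem{GS} C. Goffman and J. Serrin. Sublinear functions of measures and variational integrals. \emph{Duke Math. J.} 31 (1964), 159--178.

\bibitem{LN} S. Li and A. Naor. Discretization and affine approximation in high dimensions. \emph{Israel J. Math.} 197 (2013), 107--129.

\bibitem{MS} T. Mengesha and J. M. Scott. Linearization and localization of nonconvex functionals motivated by nonlinear peridynamic models. arXiv:2306.15446, 2023.

\bibitem{MM} K. Messaoudi and G. Michaille. Stochastic homogenization of nonconvex integral functionals. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 28 (1994), 329--356.

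\bibitem{Mu} S. M\"uller. Homogenization of nonconvex integral functionals and cellular elastic materials. \emph{Arch. Rational Mech. Anal.} 99 (1987), 189--212.

\bibitem{Ponce} A. C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.

\end{thebibliography}
\end{document}
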